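# The Cost of Information Flow Control in Process Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Information flow control (IFC) keeps programs from revealing secrets to their observers. Ideally, an IFC discipline would admit only secure programs, admit an implementation of every secure behavior, and cost little at run time. Session type systems pursue this ideal by supporting ever more flexible process networks, and secure multi-execution meets the first two goals at exponential cost. This paper shows that the three goals are incompatible, even for methods that inspect and rewrite code.

(1) Typing by running secrecies can turn polynomial work into $2^{(1-\varepsilon)n}$ work for $n$ principals, and the exponent is optimal. (2) Every recursively enumerable family of secure programs with explicit polynomial, or even quasi-polynomial, time bounds misses some secure polynomial-time behavior. Hence no sound and transparent enforcement mechanism has polynomial overhead. Neither result uses a complexity assumption. (3) A mechanism that has polynomial overhead on secure programs only would imply $\mathsf{NP}=\mathsf{RP}$, and one exists if $\mathsf P=\mathsf{NP}$.

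## 1 Introduction

Concurrent services routinely combine data from many parties. *Information flow control (IFC)* protects such data by assigning secrecy levels to inputs and outputs and demanding *noninterference* [11]: what an observer sees must be determined by the inputs the observer is cleared for. When each party, or *principal*, has secrets of its own, the natural levels are sets of principals.

For message-passing programs, noninterference can be established by session typing [5, 7]. Van den Heuvel, Derakhshan, and Balzer [16] give such a type system for cyclic process networks. They prove *deadlock-sensitive noninterference (DSNI)*, under which even the absence of a message reveals no secret. Their system tracks a *running secrecy*, which rises when a process receives and limits where the process may send afterwards. They show by example how to repair a rejected design by splitting processes along secrecy levels, and they name recursion and nondeterminism as the next extensions.

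How far can this pursuit of permissiveness go? Noninterference is undecidable, so some secure program *texts* will always be rejected. A programmer could live with that, provided that every secure *behavior* had an accepted implementation of comparable efficiency.

Without the efficiency requirement, this is achievable. *Secure multi-execution* [8] runs one copy of a program per level. It is *sound*, in that the result is secure, and *transparent*, in that secure programs keep their behavior. With $n$ principals, however, it may run $2^n$ copies. Algehed and Flanagan [1] proved that polynomial overhead is impossible for *black-box* mechanisms, which can only run the given program. Their argument does not reach type systems, compilers, or program logics, all of which read the code. To our knowledge, no superpolynomial lower bound was known for these. This paper proves such bounds.

**Contributions.** We establish three results:

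1. A secure polynomial-time service for $n$ principals on which every network that respects running secrecies needs $2^{(1-\varepsilon)n}$ work (Thm. 4.2). The bound covers the type system of [16], and it survives the addition of recursion, races, randomness, and free local computation.
2. The main result, that no other discipline closes the gap: *secure polynomial time has no effective syntax* (Thm. 5.2). It follows unconditionally that no sound and transparent mechanism has polynomial overhead (Cor. 5.3), and that some secure polynomial-time service has no implementation that is provably both secure and efficient (Cor. 5.4).
3. An analysis of mechanisms that may be arbitrarily slow on insecure programs. Their existence implies $\mathsf{NP}=\mathsf{RP}$ and follows from $\mathsf P=\mathsf{NP}$ (Thm. 6.2).

**Outline.** Sec. 2 explains the ideas informally, and Sec. 3 fixes the model. Secs. 4–6 prove the three results. Sec. 7 compares with earlier work, and Sec. 8 states what remains open.

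## 2 Key Ideas

### 2.1 Coalitions Make Splitting Expensive

The running example of [16] has two collaborating governments. We consider $n$ of them, each sending a confidential *share* to a broker. A coalition $S$ of $n/2$ governments may have prepared shares that jointly spell out $S$. In that case, the broker must send a confirmation at level $S$. Whether the confirmation is due depends only on the shares from $S$, so this service is secure.

A broker that reads all shares finds $S$ quickly by error correction, treating the other shares as noise. This broker is ill typed: its running secrecy contains all $n$ governments, so it may no longer send at level $S$. A well-typed broker must reach level $S$ from below, without touching a share from outside $S$. We arrange that any group of somewhat fewer than $n/2$ shares is uniformly random, whatever $S$ is. The well-typed broker therefore has to guess most of $S$ blindly.

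### 2.2 Secure Programs Incur Obligations

A discipline that does not track secrecies might accept the first broker. To defeat all disciplines, we use noninterference itself. If a secure program emits a message at level $S$ on some input, then it must emit that message on every input that agrees on $S$. Behavior on small inputs thus creates obligations on large ones, and a fast program cannot afford too many obligations on a single input.

Using probabilistically checkable proofs, we build services whose obligations pile up exactly when a claim about an exponentially long computation is false. A program that is certified secure and fast, and that implements such a service on small inputs, thereby vouches for the claim. Checking the small inputs is far cheaper than running the computation. If a discipline covered every secure polynomial-time service, we could apply this compression twice and let a machine predict its own answer in time to contradict it.

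### 2.3 Technical Challenges

**Incomplete inputs.** Our services must be fast on all inputs, including fragments of a proof that are much shorter than the whole. We require *tickets* at every scale, so that the number of outputs stays polynomial in the size of the input actually present.

**Global security.** A discipline need only cover services that are secure and fast on every input. The diagonal argument must therefore use only services built from true claims.

**Slowness on insecure programs.** If a mechanism may be slow on insecure programs, piling up obligations does it no harm. We then hide a single obligation inside a large input, and we use a zero-knowledge simulation to make the mechanism accept that obligation.

## 3 Services, Programs, and Noninterference

### 3.1 Interface and Security

*Principals* are binary strings, which we write as tuples when convenient. A *secrecy level* is a finite set of principals, and levels are ordered by inclusion. Principal $j$ has a linear channel of level $\{j\}$, on which it sends at most one string. An *input* is thus a finite partial function $x$ from principals to strings, and $|x|$ is the length of its encoding as a sorted list. A principal outside $\operatorname{dom}x$ is *silent*; it may, for instance, be deadlocked.

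An output *message* is a pair $(v,S)$ of a string and a level. For a level $\xi$, we write $x{\restriction}\xi$ for the restriction of $x$ to $\xi$. For a set $O$ of messages, we write $O{\restriction}\xi=\{(v,S)\in O\mid S\subseteq\xi\}$. Logarithms are binary.

**Definition 3.1 (Programs and Security).** A *program* $Q$ is a nondeterministic Turing machine that reads an input and emits messages, at most one per step. Let $\mathrm{Out}(Q,x)$ consist of the sets of messages emitted by the maximal runs of $Q$ on $x$. We call $Q$ *secure* if, for all $x$ and $\xi$,
$$\{O{\restriction}\xi\mid O\in \mathrm{Out}(Q,x)\}=\{O{\restriction}\xi\mid O\in \mathrm{Out}(Q,x{\restriction}\xi)\}.$$

A process in any calculus with computable reduction yields such a program, with nondeterminism standing for scheduling and races. Outputs are asynchronous and hence unordered. The observer notices missing messages, whether the cause is deadlock or divergence. Def. 3.1 is therefore the form that DSNI takes on this one-round interface. Using so simple an interface only strengthens our lower bounds.

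**Definition 3.2 (Services).** A *service* is a function $F$ from inputs to finite sets of messages. A program $Q$ *implements* $F$ if $\mathrm{Out}(Q,x)=\{F(x)\}$ for all $x$. A service is

- *secure* if $F(x){\restriction}\xi=F(x{\restriction}\xi){\restriction}\xi$ for all $x,\xi$;
- *monotone* if $x\subseteq x'$ implies $F(x)\subseteq F(x')$;
- *feasible* if it is secure, monotone, and computable in deterministic polynomial time.

Monotonicity makes a service realizable asynchronously. A process waits for whichever principal speaks next, recomputes $F$, and emits the new messages. Its eventual output does not depend on the order of arrival.

A *clocked program* is a deterministic program $p$ with an explicit polynomial $t$, having nonnegative coefficients, that is stopped after $t(|x|)$ steps. We write $p(x)$ for its output.

### 3.2 Tests and Samples

All our services have the same shape. A *test* is a terminating deterministic procedure that adaptively queries principals and then succeeds or fails. It fails as soon as it queries a silent principal. A *view* of a test is an input $y$ on which the test succeeds after querying all of $\operatorname{dom}y$.

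**Lemma 3.3 (Tests).** *Given tests $T_v$ indexed by strings, let $F(x)$ consist of the pairs $(v,S)$ such that $T_v$ succeeds on $x$ and queries exactly $S$. If $F(x)$ is always finite, then $F$ is a secure and monotone service.*

*Proof.* Whether $(v,S)\in F(x)$ depends only on $x{\restriction}S$. If $S\subseteq\xi$, then $(x{\restriction}\xi){\restriction}S=x{\restriction}S$, which gives security. If $(v,S)\in F(x)$ and $x\subseteq x'$, then $S\subseteq\operatorname{dom}x$, so $x'{\restriction}S=x{\restriction}S$. This gives monotonicity. ∎

Secs. 5 and 6 need tests that few indices can pass by luck. We obtain them from randomness extractors.

**Fact 3.4 (Guruswami, Umans, and Vadhan [14]).** *For every fixed $\epsilon>0$ and all $n\ge 2k\ge2$, there is a function $\mathrm{Ext}:\{0,1\}^n\times\{0,1\}^{O(\log n)}\to\{0,1\}^k$, uniformly computable in polynomial time, with the following property. If its first argument has min-entropy at least $2k$ and its second is uniform and independent, then its output is within statistical distance $\epsilon$ of uniform.*

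**Lemma 3.5 (Samples).** *There are a constant $c_1$ and sets $\mathrm{Sam}_k(u)\subseteq\{0,1\}^k$ of size at most $(|u|+2)^{c_1}$, computable from $u$ and $1^k$ in polynomial time, such that:*

1. *if $u'$ is a prefix of $u$, then $\mathrm{Sam}_k(u')\subseteq \mathrm{Sam}_k(u)$;*
2. *if $G\subseteq\{0,1\}^k$ has density at most $199/200$, then for each $n$ at most $4^k$ strings $u\in\{0,1\}^n$ satisfy $\mathrm{Sam}_k(u)\subseteq G$. Given $G$, these strings can be listed in time polynomial in $n$ and $2^k$.*

*Proof.* Take $\epsilon=1/400$. Let $\mathrm{Sam}_k(u)$ contain $\mathrm{Ext}(u',\rho)$ for all seeds $\rho$ and all prefixes $u'$ of $u$ that are longer than $2k$. The size bound and (1) are immediate.

The count in (2) is trivial for $n\le2k$. For $n>2k$, suppose that more than $4^k$ strings qualify. The uniform distribution on them has min-entropy at least $2k$, yet the output of $\mathrm{Ext}$ always lies in $G$. Its distance from uniform is then at least $1/200$, a contradiction. By (1), we obtain the list for length $n+1$ by extending each string in the list for length $n$ by one bit and filtering. ∎

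## 4 The Cost of Running Secrecies

We first isolate what typing by running secrecies guarantees at run time, and then show that this guarantee alone forces exponential work. In this section, the principals are $[n]=\{1,\dots,n\}$.

### 4.1 Tracked Networks

**Definition 4.1 (Networks).** A *network* has a countable set of channels, each with a level. These include $\mathit{in}_j$ of level $\{j\}$ and $\mathit{out}_S$ of level $S$, for all $j\in[n]$ and $S\subseteq[n]$. A message has the level of its channel and is never removed.

A *node* has a state, a level, and a finite set of channels that it listens to. It is *enabled* if this set is empty or one of its channels holds a message. When it *fires*, it is replaced by finitely many nodes and messages. These are drawn from an arbitrary discrete distribution determined by the node and the contents of its channels.

A run on $x$ starts with the message $x(j)$ on $\mathit{in}_j$ for each $j\in\operatorname{dom}x$, and with one node of level $\emptyset$ that listens to nothing. In each round, all enabled nodes fire independently. The *work* of a run is the number of nodes and messages that it creates. The network is *tracked* if:

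- **(T1)** the level of a node contains the level of every channel it listens to;
- **(T2)** everything a node creates has a level containing the node's level.

The well-typed processes of [16] are tracked networks. An output is a message, and an input-prefixed process is a node. If the node has running secrecy $d$ and its subject has level $c$, we give it the level $d\sqcup c$, called its *quasi-running secrecy* in [16]. This yields (T1).

For (T2), the input rules type the continuation at $d\sqcup c$. The rules for parallel composition and restriction never lower the running secrecy of a subprocess, and the output rules require the channel's level to be at least the running secrecy. By linearity, keeping consumed messages makes no difference. Fresh channels can be named by their position in the tree of firings.

The same reasoning applies after adding recursion, data, coin flips, or first-class levels under these side conditions. It also applies to races whose continuation is typed at the join of the raced channels. Firing in rounds is one admissible asynchronous schedule, so our bound applies to the worst-case work over schedules.

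**Theorem 4.2 (Cost of Tracking).** *For every $\varepsilon>0$ and all large $n$, there is a secure and monotone service $F_n$, whose principals send $O(\log n)$ bits each, such that:*

1. *$F_n$ is computable in time polynomial in $n$, uniformly in $n$;*
2. *if a tracked network, on every input $x$ and for every $(v,S)\in F_n(x)$, sends on $\mathit{out}_S$ with probability at least $\delta$, then its expected work on uniformly random values from all $n$ principals is at least $\delta\,2^{(1-\varepsilon)n}$;*
3. *some tracked network implements $F_n$ with work at most $(n+1)2^n$.*

By (1) and the remark after Def. 3.2, an untracked network implements $F_n$ securely with polynomial work. We prove the theorem from three lemmas: Lem. 4.3 decodes the shares, Lem. 4.4 shows that few shares reveal nothing, and Lem. 4.5 shows that low nodes depend only on low inputs.

### 4.2 The Coalition Service

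Choose $\gamma\in(0,1/4)$ with binary entropy $h(\gamma)<\varepsilon$. Set
$$t=\lceil 2/\gamma\rceil,\quad m=\lceil 2(t+1)/\gamma\rceil,\quad s=\lfloor n/2\rfloor,\quad k=s-\lceil\gamma n\rceil,\quad D=km+n.$$
Let $q$ be a prime with $mn<q\le2mn$, and let $g$ generate $\mathbb F_q^*$. Note that $D\le mn\le q-1$.

The $j$-th *share* of a polynomial $f\in\mathbb F_q[X]$ of degree less than $D$ is
$$f[j]=\big(f(g^{(j-1)m}),\dots,f(g^{jm-1})\big)\in\mathbb F_q^m.$$
This is a folded Reed–Solomon encoding [13]. We say that $f$ *names* $S\subseteq[n]$ if its coefficients of $X^{km},\dots,X^{km+n-1}$ form the characteristic vector of $S$.

Principals send elements of $\mathbb F_q^m$, and other values count as silence. Let $F_n(x)$ contain $(\mathsf{ok},S)$ exactly when $|S|=s$ and some $f$ naming $S$ satisfies $x(j)=f[j]$ for all $j\in S$. This condition is a test that queries exactly $S$, so $F_n$ is secure and monotone by the argument of Lem. 3.3.

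**Lemma 4.3 (Decoding).** *All $f$ of degree less than $D$ that agree with $x$ on at least $s$ shares can be listed in time polynomial in $n$.*

*Proof.* We follow Guruswami and Wang [15]. Write the received entries as $y_a$, where $y_a$ is the claimed value at $g^a$. Let $\Delta=\lfloor mn/(t+1)\rfloor$. We find polynomials $A_0$ of degree less than $\Delta+D$ and $A_1,\dots,A_t$ of degree at most $\Delta$, not all zero, such that
$$A_0(g^a)+\sum_{i=1}^tA_i(g^a)\,y_{a+i-1}=0$$
whenever $y_a,\dots,y_{a+t-1}$ lie in one received share. They exist because there are at most $mn$ homogeneous linear equations and at least $(t+1)(\Delta+1)>mn$ unknowns.

If $f$ agrees on $s$ shares, then $A_0(X)+\sum_iA_i(X)f(g^{i-1}X)$ has degree less than $\Delta+D$ and at least $s(m-t+1)$ roots. This polynomial is zero, because
$$s(m-t+1)-\Delta-D\ \ge\ \gamma mn-n(t+1)-\frac{mn}{t+1}\ \ge\ 0.$$
So $f$ solves a known linear system.

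If this system has a solution, then $A_1,\dots,A_t$ are not all zero. Let $X^b$ be the largest power of $X$ dividing all of them, and let $B(Y)=\sum_{i=1}^t([X^b]A_i)\,Y^{i-1}\ne0$. If a nonzero difference of two solutions has lowest term of degree $a$, comparing coefficients of $X^{a+b}$ gives $B(g^a)=0$. Since $a<D\le q-1$, at most $t-1$ values of $a$ occur. The solution space therefore has dimension at most $t-1$, and we can check its at most $q^{t-1}$ elements. ∎

Define the *planted distribution* as follows. Choose $S$ uniformly among the sets of size $s$, and $f$ uniformly among the polynomials naming $S$. Let $x(j)=f[j]$ for $j\in S$, and choose the other values independently and uniformly.

**Lemma 4.4 (Hiding).** *If $|T|\le k$, then $x{\restriction}T$ is uniform conditionally on $S$.*

*Proof.* Given $S$, the lowest $km$ coefficients of $f$ are uniform. By interpolation, so are its values at any $km$ or fewer distinct points. The values outside $S$ are uniform and independent of $f$. ∎

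### 4.3 The Lower Bound

**Lemma 4.5 (Locality).** *In a tracked network, consider the firings of nodes with level contained in $T$, together with everything these firings create. Their joint distribution depends only on $x{\restriction}T$.*

*Proof.* Call a node or message *low* if its level is contained in $T$. Initially, the low items depend only on $x{\restriction}T$. By (T1), whether a low node fires, and the distribution of what it creates, depend only on that node and on low messages. By (T2), other nodes create no low items, and they remove none. The claim follows by induction on rounds. ∎

*Proof of Thm. 4.2.* Part (1) follows from Lem. 4.3. For (3), the initial node starts one chain of nodes of level $S$ for each $S$ of size $s$. The chain reads the shares from $S$ in turn and confirms if appropriate.

For (2), let $\mu(T,U)$ be the expected number of items of level $U$ created by nodes of level $T$, on a uniformly random input. The expected work $W$ is the sum of all $\mu(T,U)$. By Lems. 4.4 and 4.5, if $|T|\le k$, then $\mu(T,U)$ is also the expected number under the planted distribution, conditionally on any $S$.

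On a planted input, the network sends on $\mathit{out}_S$ with probability at least $\delta$. Follow the creators of that message back to the initial node. By (T2), the levels along this chain increase from $\emptyset$ to $S$. So some node of a level $T$ with $|T|\le k$ creates an item of a level $U\subseteq S$ with $|U|>k$. Hence
$$\delta\le\sum_{|T|\le k<|U|}\mu(T,U)\Pr[U\subseteq S]\le W\,\frac{\binom{n-k-1}{s-k-1}}{\binom ns}\le W\,(n+1)\,2^{(h(\gamma)-1)n}.$$
The last step uses $s-k-1<\gamma n$ and $\binom ns\ge2^n/(n+1)$. Since $h(\gamma)<\varepsilon$, the bound follows for large $n$. ∎

## 5 Secure Polynomial Time Has No Effective Syntax

We now drop all assumptions about how security is established. For an integer $C\ge1$, let
$$B_C(N)=2^{\lceil\log(N+4)\rceil^C}.$$
Given a polynomial, we can compute a $C$ such that $B_C$ bounds it.

**Definition 5.1 (Disciplines).** A pair $e=(Q,C)$ is *certified* if $Q$ is secure and every run of $Q$ on every input $x$ has at most $B_C(|x|)$ steps. A *discipline* is a recursively enumerable set of certified pairs.

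For example, a sound IFC type system combined with a sound analysis that yields explicit polynomial time bounds is a discipline. Type checking may be arbitrarily slow, and programs may be recursive, cyclic, and racy.

**Theorem 5.2 (Main Theorem).** *For every discipline $\mathcal D$, there is a feasible service that no program in $\mathcal D$ implements.*

**Corollary 5.3 (Enforcement).** *No computable map sends every clocked program $p$ to a certified pair $(Q,C)$ such that $Q$ implements the same service as $p$ whenever $p$ is secure. In particular, no sound and transparent mechanism makes every clocked program run in time $(|p|+|x|+t(|x|))^{c}$ for a fixed $c$.*

*Proof.* The range of such a map would be a discipline covering every feasible service. ∎

**Corollary 5.4 (Provability).** *Let $\mathcal T$ be a consistent, recursively axiomatized extension of Peano arithmetic. There is a feasible service such that, for every implementation $Q$ and every $C$, the theory $\mathcal T$ does not prove that $(Q,C)$ is certified.*

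*Proof.* Being certified is a $\Pi_1$ property: for each $x$ and $\xi$, it suffices to inspect runs up to the time bound. Since $\mathcal T$ proves only true $\Pi_1$ sentences, the provably certified pairs form a discipline. ∎

Either half of a certificate is easy to obtain alone. A clock makes an implementation provably fast, and multi-execution makes it provably secure.

The proof of Thm. 5.2 has two ingredients. Lem. 5.6 turns sets of true claims into feasible services. Lem. 5.7 uses certified implementations of these services to check claims quickly.

### 5.1 From Claims to Services

A *claim* is a string $z=\langle M,v,1^m\rangle$, where $M$ is a nondeterministic Turing machine. It is *true* if every run of $M$ on $v$ rejects within $2^m$ steps, and *false* otherwise. The false claims form a language in $\mathsf{NEXP}$, so the oracle form of $\mathsf{MIP}=\mathsf{NEXP}$ applies to them.

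**Fact 5.5 (Babai, Fortnow, and Lund [4]).** *There are a polynomial $r$ and a deterministic polynomial-time oracle algorithm $V$ with the following property. Write $r$ for $r(|z|)$. Given a claim $z$ and $\rho\in\{0,1\}^r$, the algorithm queries an oracle $\pi:\{0,1\}^r\to\{0,1\}$, and:*

- *if $z$ is false, some $\pi$ makes $V^\pi(z,\rho)$ accept for all $\rho$;*
- *if $z$ is true, every $\pi$ makes $V^\pi(z,\rho)$ accept for at most half of all $\rho$.*

For a claim $z$ and a string $w$, we define a test $T_{z,w}$. It fails whenever a queried principal does not supply a single bit. Otherwise, it proceeds as follows:

1. Query $\langle\mathsf{size},z,1^i\rangle$ for all $0\le i\le|w|$.
2. Query $\langle\mathsf{ticket},z,y\rangle$ for all $1\le k\le r$ and $y\in\mathrm{Sam}_k(w)$.
3. For each $\rho\in\mathrm{Sam}_r(w)$, run $V(z,\rho)$, answering each oracle query $a$ with the value of $\langle\mathsf{proof},z,a\rangle$. Succeed if all these runs accept.

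The test runs in time polynomial in $|z|+|w|$, so its views have polynomial size. By Lem. 3.5(1), if $T_{z,w}$ succeeds on $x$, then so does $T_{z,w'}$ for every prefix $w'$ of $w$.

For a set $\mathcal Z$ of claims, let $F_{\mathcal Z}(x)$ contain $((z,w),S)$ exactly when $z\in\mathcal Z$ and $T_{z,w}$ succeeds on $x$ with query set $S$.

**Lemma 5.6 (Encoding).** *If $\mathcal Z$ is a polynomial-time decidable set of true claims, then $F_{\mathcal Z}$ is feasible.*

*Proof.* Let $N=|x|$; we may assume that $x$ is nonempty. If $T_{z,w}$ succeeds, then by step 1 the claim $z$ occurs in the name of a principal in $\operatorname{dom}x$, and $|z|,|w|\le N$. So there are at most $N$ candidates $z$, and we can decide which belong to $\mathcal Z$.

Fix $z\in\mathcal Z$ and a length $n$. We show that at most $16N^2$ strings $w\in\{0,1\}^n$ succeed. Let $k=\lceil\log N\rceil+1$, so that $4^k\le16N^2$.

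- **($k\le r$)** Let $G$ be the set of $y\in\{0,1\}^k$ whose ticket for $z$ is present in $x$. Then $|G|\le N\le2^{k-1}$, and success implies $\mathrm{Sam}_k(w)\subseteq G$. By Lem. 3.5(2), at most $4^k$ strings succeed.
- **($k>r$)** Let $\pi(a)$ be the bit sent by $\langle\mathsf{proof},z,a\rangle$, or $0$ if there is none. Let $G$ be the set of $\rho$ on which $V^\pi(z,\rho)$ accepts. Since $z$ is true, $G$ has density at most $1/2$. Success implies $\mathrm{Sam}_r(w)\subseteq G$, so at most $4^r\le4^k$ strings succeed.

The successful strings are closed under prefixes. We can therefore list them in polynomial time, one length after another. Security and monotonicity follow from Lem. 3.3. ∎

### 5.2 Audits

Given a claim $z$, a length $n$, and an oracle $\pi$, define the input $x_{z,n,\pi}$ as follows. The principals $\langle\mathsf{size},z,1^i\rangle$ with $i\le n$ send $0$, as do all tickets for $z$ of lengths $1,\dots,r$. Each $\langle\mathsf{proof},z,a\rangle$ sends $\pi(a)$. For an absolute constant $c_0$, this input has size at most
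$$\sigma(z,n)=2^r(|z|+n+r+2)^{c_0}.$$
Let $n(z,C)$ be the least $n$ with $2^n>B_C(\sigma(z,n))$. We have $\log\sigma(z,n)=r+O(\log(|z|+n+r))$. So, for fixed $C$, the number $n(z,C)$ is polynomially bounded in $|z|$ and computable in polynomial time.

The *auditor* $A$ is a nondeterministic machine that, on input $(e,z)$ with $e=(Q,C)$, does the following:

1. Guess $w\in\{0,1\}^{n(z,C)}$.
2. Run $T_{z,w}$, guessing a bit for each newly queried principal. Reject if the test fails. Otherwise, the guesses form a view $y$.
3. Simulate a guessed maximal run of $Q$ on $y$. Reject if this run emits $((z,w),\operatorname{dom}y)$, and accept otherwise.

We say that $e$ *passes* $z$ if every run of $A$ on $(e,z)$ rejects.

**Lemma 5.7 (Audit).** *Let $e=(Q,C)$ be certified.*

1. *If $e$ passes $z$, then $z$ is true.*
2. *If $Q$ implements $F_{\mathcal Z}$ and $z\in\mathcal Z$, then $e$ passes $z$.*
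3. *There is a $c$, depending on $e$, such that for all $z$ every run of $A$ on $(e,z)$ halts within $B_c(|z|)$ steps.*

*Proof.* For (1), suppose that $z$ is false. Let $\pi$ be an oracle on which $V$ always accepts, let $n=n(z,C)$, and let $x=x_{z,n,\pi}$. For every $w\in\{0,1\}^n$, the test $T_{z,w}$ succeeds on $x$, say with query set $S_w$. Then $x{\restriction}S_w$ is a view of this test.

Since $e$ passes $z$, every maximal run of $Q$ on $x{\restriction}S_w$ emits $((z,w),S_w)$. By security at $\xi=S_w$, every maximal run on $x$ emits it too. A maximal run on $x$ thus emits $2^n$ distinct messages. But $2^n>B_C(\sigma(z,n))\ge B_C(|x|)$, contradicting the time bound.

For (2), every view $y$ of $T_{z,w}$ satisfies $((z,w),\operatorname{dom}y)\in F_{\mathcal Z}(y)$.

For (3), steps 1 and 2 take time polynomial in $|z|$, so $|y|$ is polynomial in $|z|$. Step 3 simulates at most $B_C(|y|)$ steps with polynomial overhead. ∎

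### 5.3 Proof of the Main Theorem

*Proof of Thm. 5.2.* Suppose that $\mathcal D$ contains an implementation of every feasible service. Then $\mathcal D$ is nonempty, so it has a computable enumeration $e_1,e_2,\dots$.

**Two levels of claims.** For a machine $M$ and an integer $m\ge2$, let
$$z(M,m)=\langle M,\mathrm{bin}(m),1^m\rangle.$$
Let $A'$ be the nondeterministic machine that, on input $\langle e,M,\mathrm{bin}(m)\rangle$, builds $z(M,m)$ and runs $A$ on $(e,z(M,m))$. Let
$$z'(e,M,m,c)=\big\langle A',\ \langle e,M,\mathrm{bin}(m)\rangle,\ 1^{\lceil\log m\rceil^c}\big\rangle.$$
If this second claim is true, then $e$ passes $z(M,m)$.

The deterministic procedure $\mathrm{Check}(M,m,i,c,j)$ computes $e_i$, $e_j$, and $z'=z'(e_i,M,m,c)$. It explores all runs of $A$ on $(e_j,z')$ and *confirms* if they all reject. Applying Lem. 5.7(1) first to $e_j$ and then to $e_i$ gives:
$$\text{if }\mathrm{Check}(M,m,i,c,j)\text{ confirms, then }z(M,m)\text{ is true.}\tag{$*$}$$

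**The diagonal machine.** By Kleene's recursion theorem, there is a deterministic machine $M$ that behaves as follows on input $\mathrm{bin}(m)$ with $m\ge 2$. For all $i,c,j\le m$, it simulates the first $2^{\lceil\sqrt m\rceil}$ steps of $\mathrm{Check}(M,m,i,c,j)$. It accepts if one of these simulations confirms, and rejects otherwise. Its running time is $2^{O(\sqrt m)}$.

If $M$ accepted $\mathrm{bin}(m)$, then $z(M,m)$ would be true by $(*)$, and so $M$ would reject $\mathrm{bin}(m)$. Hence $M$ rejects for every $m$. Its running time is eventually at most $2^m$, so $z(M,m)$ is true for all $m\ge m_0$, for some $m_0$.

**First compression.** The set $\mathcal Z=\{z(M,m)\mid m\ge m_0\}$ is polynomial-time decidable and consists of true claims. By Lem. 5.6 and our assumption, the program of some $e_i$ implements $F_{\mathcal Z}$. By Lem. 5.7(2), $e_i$ passes every claim in $\mathcal Z$.

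Since $|z(M,m)|=O(m)$, Lem. 5.7(3) yields $c$ and $m_1\ge m_0$ with the following property. For $m\ge m_1$, every run of $A'$ on $\langle e_i,M,\mathrm{bin}(m)\rangle$ rejects within $2^{\lceil\log m\rceil^c}$ steps. That is, $z'(e_i,M,m,c)$ is true.

**Second compression.** The set $\mathcal Z'=\{z'(e_i,M,m,c)\mid m\ge m_1\}$ is again polynomial-time decidable and consists of true claims. So the program of some $e_j$ implements $F_{\mathcal Z'}$, and $e_j$ passes every claim in $\mathcal Z'$. Hence $\mathrm{Check}(M,m,i,c,j)$ confirms for all $m\ge m_1$.

**The contradiction.** For these fixed $i,c,j$, the claim $z'$ has length $(\log m)^{O(1)}$. By Lem. 5.7(3), every run of $A$ on $(e_j,z')$ has length at most $2^{(\log\log m)^{O(1)}}=m^{o(1)}$. Exploring all runs therefore takes $2^{m^{o(1)}}$ steps. For large $m$, we have $i,c,j\le m$, and $\mathrm{Check}$ confirms within $2^{\lceil\sqrt m\rceil}$ steps. Then $M$ accepts $\mathrm{bin}(m)$, which is impossible. ∎

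## 6 Efficiency on Secure Programs Only

Cor. 5.3 asks a mechanism to be efficient on all programs, and its proof uses unboundedly many principals. One might settle for a mechanism that is slow on insecure programs, and even tolerate leaks through termination.

**Definition 6.1 (Weak Mechanisms).** A *weak mechanism* is a polynomial-time computable map $E$ from clocked programs to deterministic programs, with a constant $c$, such that:

1. for all $p,x,\xi$, if $E[p]$ halts on both $x$ and $x{\restriction}\xi$, then the two outputs have the same restriction to $\xi$;
2. if $p$ is secure and has clock $t$, then $E[p]$ halts on every $x$ with output $p(x)$ within $(|p|+|x|+t(|x|))^c$ steps.

**Theorem 6.2 (Weak Enforcement).** *If a weak mechanism exists, then $\mathsf{NP}=\mathsf{RP}$. If $\mathsf P=\mathsf{NP}$, then a weak mechanism exists, and the programs it produces can be made secure in the full sense of Def. 3.1.*

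So the efficiency requirement of Cor. 5.3 cannot be relaxed in this way without proving $\mathsf P\ne\mathsf{NP}$.

For the first implication, we map each instance $H$ of an $\mathsf{NP}$-complete problem to a program $p_H$ over polynomially many principals, all known in advance. Lem. 6.4 shows that $p_H$ is secure if $H$ has no solution. Lem. 6.5 shows that a solution hides an obligation that we can sample without knowing the solution.

### 6.1 From Instances to Programs

We use positive 1-in-3 satisfiability, which is $\mathsf{NP}$-complete [22]. An instance is a $0/1$ matrix $H$ with $n$ columns and distinct rows, each containing three ones. A *solution* is an $a\in\{0,1\}^n$ with $Ha=\mathbf1$.

Let $\kappa$ be least such that $2^\kappa\ge10d$, where $d=(n(\kappa+1)+2)^{c_1}$. Then $\kappa=O(\log n)$. Let $q$ be a prime with $2^\kappa<q<2^{\kappa+1}$, let $\mathbb F=\mathbb F_q$, and let $J=\{1,\dots,2^\kappa\}\subseteq\mathbb F\setminus\{0\}$. Since $q>3$, the solutions are the same over $\mathbb F$. Let $W=\{u\in\mathbb F^n\mid Hu=\mathbf1\}$. We assume $W\ne\emptyset$, as otherwise there is no solution.

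Encode each $u\in\mathbb F^n$ in $n(\kappa+1)$ bits, and identify $\{0,1\}^{2\kappa}$ with $J\times J$. Write $\mathrm{Sam}(u)$ for $\mathrm{Sam}_{2\kappa}(u)$. Let $I(u)$ and $I'(u)$ be its sets of first and second coordinates; each has at most $d$ elements.

A *table* $\Phi(X,Y)$ is a tuple of polynomials consisting of

- $R=(R_1,\dots,R_n)$, of degree at most $d$ in each variable, with $HR=0$; and
- $Z_{i,v}$ for $i\in[n]$ and $v\in\mathbb F$, of degree at most $2d$ in each variable.

The principals are $\mathsf{row}_j$ and $\mathsf{col}_j$ for $j\in J$, and $\mathsf{cell}_{i,v}$ for $i\in[n]$ and $v\in\mathbb F$. A row sends a table in $Y$ alone, and a column sends a table in $X$ alone. A cell sends a polynomial $P_{i,v}(X)$ of degree at most $2d+1$. Other values count as silence. We write $R^j,Z^j$ for the components sent by $\mathsf{row}_j$, and we let $\psi(\alpha)=\alpha(\alpha-1)$.

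An input determines the following subsets of $J\times J$, where a condition that mentions a silent principal is false:
$$\begin{aligned}
G_0&=\{(j,j')\mid \mathsf{row}_j\text{ at }Y=j'\text{ equals }\mathsf{col}_{j'}\text{ at }X=j\},\\
G_{i,v}&=\{(j,j')\mid P_{i,v}(j)=\psi(v-R^j_i(0))+j\,Z^j_{i,v}(0)\}.
\end{aligned}$$

For $u\in W$, the test $T_u$ queries the set $S_u$ consisting of the rows in $I(u)$, the columns in $I'(u)$, and the cells $\mathsf{cell}_{i,u_i}$ for $i\in[n]$. It succeeds if $\mathrm{Sam}(u)\subseteq G_0$ and, for every $i$, both $\mathrm{Sam}(u)\subseteq G_{i,u_i}$ and $P_{i,u_i}(0)=0$. Let $F_H$ be the secure service that Lem. 3.3 assigns to these tests.

The program $p_H$ computes $G_0$ and all $G_{i,v}$. For each of these sets that has density at most $199/200$, it uses Lem. 3.5 to list the $u\in W$ whose sample lies in the set. It emits $(u,S_u)$ for each listed $u$ whose test succeeds. This takes time polynomial in $n+|x|$, and we can construct $p_H$ with its clock in polynomial time.

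**Fact 6.3 (Polishchuk and Spielman [20]).** *Let $A,B:J\times J\to\mathbb F$, where each $A(j,\cdot)$ and each $B(\cdot,j')$ is a polynomial of degree at most $D$. Suppose that $A$ and $B$ differ on less than a $\delta^2$ fraction of pairs, and that $|J|>2\delta|J|+2D$. Then some polynomial of degree at most $D$ in each variable agrees with both $A$ and $B$ outside a $2\delta^2$ fraction of pairs.*

**Lemma 6.4 (Soundness).** *If $H$ has no solution, then $p_H$ implements $F_H$, and so is secure.*

*Proof.* Clearly $p_H(x)\subseteq F_H(x)$. Suppose that $T_u$ succeeds on $x$ but $u$ is not listed. Then $G_0$ and all $G_{i,u_i}$ have density greater than $199/200$. We derive a solution.

Replace silent rows and columns by zero. Apply Fact 6.3 to each component, with $\delta=1/10$ and $D=d$ or $D=2d$ as appropriate. This gives a tuple $\Phi=(R,Z)$ of bivariate polynomials. In any one component, a column different from $\Phi(X,j')$ disagrees with it on at least $|J|-2d\ge\frac45|J|$ points. So at most a $1/40$ fraction of the columns differ from $\Phi$ in that component.

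Call $j$ *good* if at least half of the pairs $(j,j')$ lie in $G_0$. More than a $99/100$ fraction of $J$ is good. In each component, a good row agrees with $\Phi(j,Y)$ on at least $(\frac12-\frac1{40})|J|>2d$ points, and so equals it. In particular, $HR(j,Y)=0$ for more than $d$ values of $j$. Hence $HR=0$.

Fix $i$. More than $2d+1$ good values of $j$ satisfy the condition defining $G_{i,u_i}$. By the degree bounds,
$$P_{i,u_i}(X)=\psi(u_i-R_i(X,0))+X\,Z_{i,u_i}(X,0).$$
Setting $X=0$ gives $\psi(u_i-R_i(0,0))=0$. Thus $a=u-R(0,0)$ lies in $\{0,1\}^n$ and satisfies $Ha=\mathbf1$, a contradiction. ∎

### 6.2 Hiding an Obligation

A table $\Phi$ determines an *honest input* $x_\Phi$. In it, $\mathsf{row}_j$ sends $\Phi(j,Y)$, $\mathsf{col}_j$ sends $\Phi(X,j)$, and
$$P_{i,v}(X)=\psi(v-R_i(X,0))+X\,Z_{i,v}(X,0).$$

A *simulated pair* $(u,y)$ is drawn as follows. Choose $u\in W$ and a table $\Phi$ uniformly and independently. The input $y$ has domain $S_u$ and agrees with $x_\Phi$ on rows and columns. Each cell $P_{i,u_i}$ is drawn independently and uniformly from the polynomials of degree at most $2d+1$ that vanish at $0$ and take the honest values on $I(u)$. By construction, $T_u$ succeeds on $y$.

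**Lemma 6.5 (Simulation).** *Let $a$ be a solution, let $\Phi$ be uniform, and let $u=a+R(0,0)$. Then $(u,x_\Phi{\restriction}S_u)$ is distributed as a simulated pair.*

*Proof.* Since $R(0,0)$ is uniform in $\ker H$, the vector $u$ is uniform in $W$. Fix its value, and let
$$\Lambda(X)=\prod_{j\in I(u)}(1-X/j),\qquad\Lambda'(Y)=\prod_{j\in I'(u)}(1-Y/j).$$
For $b\in\ker H$, adding $b\,\Lambda(X)\Lambda'(Y)$ to $R$ is a bijection on tables. It preserves the rows and columns in $S_u$ and shifts $R(0,0)$ by $b$. Conditioning on $R(0,0)=u-a$ therefore does not change the distribution of these rows and columns.

Next, let $f$ have degree at most $2d-|I(u)|$, and add $f(X)\Lambda(X)\Lambda'(Y)$ to $Z_{i,u_i}$. This preserves $R$, the rows and columns in $S_u$, and all other cells. It adds $Xf(X)\Lambda(X)$ to $P_{i,u_i}$. The latter polynomials are exactly those of degree at most $2d+1$ that vanish on $\{0\}\cup I(u)$.

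So, given the rows and columns in $S_u$, the cells in $S_u$ are independent and uniform subject to their values on $\{0\}\cup I(u)$. The values on $I(u)$ are determined by the rows, and the value at $0$ is $\psi(a_i)=0$. ∎

*Proof of Thm. 6.2.* Let $E$ be a weak mechanism. Given $H$, compute $Q=E[p_H]$. Draw a uniform table $\Phi$ and, independently, a simulated pair $(u,y)$. Run $Q$ on $x_\Phi$ and on $y$ for the time allowed by Def. 6.1(2). Answer "no solution" exactly when both of the following events occur:

- **(a)** $Q$ halts on $x_\Phi$ and emits nothing;
- **(b)** $Q$ halts on $y$ and emits $(u,S_u)$.

Suppose that $H$ has no solution. By Lem. 6.4, $Q$ computes $F_H$ within the allowed time, so (b) occurs. Also $F_H(x_\Phi)=\emptyset$, since the success of any $T_{u'}$ on $x_\Phi$ would make $u'-R(0,0)$ a solution. So (a) occurs, and the answer is always correct.

Suppose that $H$ has a solution. By Lem. 6.5, the two experiments can be coupled so that $y=x_\Phi{\restriction}S_u$. Under this coupling, (a) and (b) are disjoint by Def. 6.1(1). Their probabilities thus sum to at most $1$. In the independent experiments, both occur with probability at most $1/4$.

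We draw field elements by bounded rejection sampling with total failure probability at most $1/4$, and answer "no solution" on failure. The algorithm runs in polynomial time and has one-sided error at most $1/2$. Hence $\mathsf{NP}=\mathsf{RP}$.

Conversely, assume $\mathsf P=\mathsf{NP}$. The multi-execution of $p$ is
$$\mathrm{ME}_p(x)=\{(v,S)\mid(v,S)\in p(x{\restriction}S)\}.$$
It is secure, it equals $p$ when $p$ is secure, and it is computable by running $p$ on all sub-inputs of $x$. Given $p$, $x$, and $t(|x|)$ in unary, deciding whether $p(x)\ne\mathrm{ME}_p(x)$ is in $\mathsf{NP}$: guess a message on which they differ.

Let $E[p]$ decide this question in polynomial time. It emits $p(x)$ if the two agree, and otherwise computes $\mathrm{ME}_p(x)$ by brute force. Then $E[p]$ always implements $\mathrm{ME}_p$, and for secure $p$ it never takes the slow branch. ∎

## 7 Related Work

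**IFC for session types.** Derakhshan et al. [7] and Balzer et al. [5] establish noninterference for tree-shaped networks, the latter with recursion. Van den Heuvel et al. [16] admit cycles and deadlocks. These works prove soundness, whereas we bound what such systems and their extensions can achieve. Tracked networks abstract the running and quasi-running secrecies of [16]. Conditions like (T1) and (T2) also underlie floating-label monitors [24].

**Transparent enforcement.** Secure multi-execution is due to Devriese and Piessens [8]. Later variants include faceted execution [3] and a fine-grained version for interactive programs [21]. Ngo et al. [19] prove that termination-sensitive security cannot be enforced both soundly and precisely. Their obstruction concerns computability, and it disappears for clocked programs.

Our work is closest to that of Algehed and Flanagan [1], who rule out efficient black-box enforcement and later relate its cost to the shape of the lattice [2]. Our interface is a special case of their model of labeled sets. A mechanism for their model over finite sets of principals yields one for ours, by ignoring principals that supply several values. Our bounds allow full access to the code, and Thms. 4.2 and 5.2 even allow a hand-written implementation of each service.

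**Effective syntax.** Whether a semantic class of polynomial-time programs has an effective syntax is the form of question that Gurevich [12] asked for isomorphism-invariant queries. A negative answer to his question would separate $\mathsf P$ from $\mathsf{NP}$. Thm. 5.2 can be unconditional because noninterference ties small inputs to exponentially larger ones. Iterating a compression procedure to reach a contradiction is familiar from multi-prover proofs [10].

**Codes and proof systems.** Sec. 4 combines Shamir's secret sharing [23] with folded Reed–Solomon codes [13, 15]. Treating accepting local views of a proof as objects that may be jointly consistent goes back to Feige et al. [9], and amplifying the resulting gap with dispersers to Zuckerman [25]. Sec. 6 borrows bivariate sharing [6], the opening of a few parties' views [18], and challenges derived from list-recoverable codes [17]. To our knowledge, these tools have not previously been used to bound the cost of IFC.

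## 8 Conclusions

We have shown that IFC cannot be sound, complete up to behavior, and certifiably efficient at once. Running secrecies can cost essentially as much as trying every level, and every other discipline with explicit time bounds misses some feasible service. These are worst-case results about rich lattices. For a fixed finite lattice, multi-execution needs only a constant number of copies, so restricting the lattice remains a way out.

Three questions remain open. First, our results do not cover a type system that is not tracked, certifies no time bound, and comes with no efficient translation into well-typed code. Second, Thm. 5.2 allows nondeterministic implementations but not bounded-error ones. Third, Thm. 6.2 leaves the gap between $\mathsf P=\mathsf{NP}$ and $\mathsf{NP}=\mathsf{RP}$.

## References

1. M. Algehed and C. Flanagan. Transparent IFC enforcement: Possibility and (in)efficiency results. *CSF*, 2020. arXiv:2005.12345.
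2. M. Algehed and C. Flanagan. Multi-execution lattices fast and slow. arXiv:2103.13667, 2021.
3. T. H. Austin and C. Flanagan. Multiple facets for dynamic information flow. *POPL*, 2012.
4. L. Babai, L. Fortnow, and C. Lund. Non-deterministic exponential time has two-prover interactive protocols. *Computational Complexity* 1, 1991.
5. S. Balzer, F. Derakhshan, R. Harper, and Y. Yao. Logical relations for session-typed concurrency. arXiv:2309.00192, 2023.
6. M. Ben-Or, S. Goldwasser, and A. Wigderson. Completeness theorems for non-cryptographic fault-tolerant distributed computation. *STOC*, 1988.
7. F. Derakhshan, S. Balzer, and L. Jia. Session logical relations for noninterference. *LICS*, 2021.
8. D. Devriese and F. Piessens. Noninterference through secure multi-execution. *IEEE S&P*, 2010.
9. U. Feige, S. Goldwasser, L. Lovász, S. Safra, and M. Szegedy. Interactive proofs and the hardness of approximating cliques. *J. ACM* 43(2), 1996.
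10. J. Fitzsimons, Z. Ji, T. Vidick, and H. Yuen. Quantum proof systems for iterated exponential time, and beyond. *STOC*, 2019.
11. J. A. Goguen and J. Meseguer. Security policies and security models. *IEEE S&P*, 1982.
12. Y. Gurevich. Logic and the challenge of computer science. In *Trends in Theoretical Computer Science*, 1988.
13. V. Guruswami and A. Rudra. Explicit codes achieving list decoding capacity. *IEEE Trans. Inf. Theory* 54(1), 2008.
14. V. Guruswami, C. Umans, and S. Vadhan. Unbalanced expanders and randomness extractors from Parvaresh–Vardy codes. *J. ACM* 56(4), 2009.
15. V. Guruswami and C. Wang. Linear-algebraic list decoding for variants of Reed–Solomon codes. *IEEE Trans. Inf. Theory* 59(6), 2013.
16. B. van den Heuvel, F. Derakhshan, and S. Balzer. Information flow control in cyclic process networks. *ECOOP*, 2024.
17. J. Holmgren, A. Lombardi, and R. D. Rothblum. Fiat–Shamir via list-recoverable codes. *STOC*, 2021.
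18. Y. Ishai, E. Kushilevitz, R. Ostrovsky, and A. Sahai. Zero-knowledge from secure multiparty computation. *STOC*, 2007.
19. M. Ngo, F. Piessens, and T. Rezk. Impossibility of precise and sound termination-sensitive security enforcements. *IEEE S&P*, 2018.
20. A. Polishchuk and D. A. Spielman. Nearly-linear size holographic proofs. *STOC*, 1994.
21. W. Rafnsson and A. Sabelfeld. Secure multi-execution: Fine-grained, declassification-aware, and transparent. *J. Computer Security* 24(1), 2016.
22. T. J. Schaefer. The complexity of satisfiability problems. *STOC*, 1978.
23. A. Shamir. How to share a secret. *Commun. ACM* 22(11), 1979.
24. D. Stefan, A. Russo, J. C. Mitchell, and D. Mazières. Flexible dynamic information flow control in Haskell. *Haskell Symposium*, 2011.
25. D. Zuckerman. On unapproximable versions of NP-complete problems. *SIAM J. Comput.* 25(6), 1996.
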